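\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CI}{\textnormal{CI-dim}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\h}{h}

\begin{document}

\title[Vanishing of Ext via one matrix factorization]{Vanishing of Ext for modules of finite complete intersection dimension via one matrix factorization}
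\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module of finite complete intersection dimension and complexity $c$ over a local ring $R$. Celikbas and Dao proved, for three classes of rings of dimension at most two, that $c$ consecutive zeros among the modules $\Ext^i_R(M,N)$ with $i>\depth R-\depth M$ force all of these modules to be zero. We give a short proof in which their asymptotic pairing is replaced by a length count on a single two-periodic complex. We also recover their general vanishing theorems, and we show that their hypothesis on the class group in dimension two is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be finitely generated modules over a local ring $R$. How many consecutive modules $\Ext^i_R(M,N)$, or $\Tor_i^R(M,N)$, must vanish before all the later ones do? For $\Tor$ over a regular ring one is enough, by Auslander \cite{Au} and Lichtenbaum \cite{Li}. Murthy \cite{Mu} deduced that $r+1$ are enough over a complete intersection of codimension $r$. When $M$ has finite complete intersection dimension and complexity $c$, Jorgensen \cite{Jo} obtained the bound $c+1$ for both functors, and Bergh \cite{Be} lowered it to $c$ for $N$ of finite length. The purpose of this paper is to give a simpler proof of the following theorem of Celikbas and Dao.

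\begin{thm}[{\cite[1.1]{CD}}]\label{A}
Suppose the local ring $R$ is
\begin{enumerate}
\item Artinian, or
\item a domain of dimension one, or
\item a normal domain of dimension two whose class group is torsion.
\end{enumerate}
Let $M$ and $N$ be finitely generated $R$-modules with $\CI_R(M)<\infty$, and put $c=\cx_R(M)$ and $g=\depth R-\depth M$. If there is an $n>g$ with $\Ext^i_R(M,N)=0$ for $n\le i\le n+c-1$, then $\Ext^i_R(M,N)=0$ for every $i>g$.
\end{thm}

The proof in \cite{CD}, modeled on Dao's work on $\Tor$ \cite{Da2}, rests on a generalization $\h^R_e(M,N)$ of Buchweitz's Herbrand difference \cite{Bu}, defined as a limit of normalized alternating sums of lengths. The growth of these lengths is analyzed to show that the limit exists, that it is additive, and that it obeys a change of rings formula. An induction then carries the vanishing of the limit through a chain of deformations, along which the complexity of $(M,N)$ is shown to drop by one at each step.

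Our proof needs none of these steps. After a flat extension we have $R=Q/(f_1,\dots,f_c)$ with $\pd_Q M<\infty$, and we pass at once to $H=Q/(f_1)$. The $c$ given zeros over $R$ leave one zero over $H$. The modules $\Ext^i_H(M,N)$ are computed by a matrix factorization of $f_1$, so they have just two lengths. The difference of these lengths is additive in $N$ and vanishes on $R$ and on its residue field. Under the hypotheses of the theorem it therefore vanishes on every $R$-module. So both lengths are zero, and we return to $R$. The point is that the ordinary Herbrand difference over $H$ is already an additive function on $R$-modules: no invariant has to be constructed over $R$, or transported between rings.

The individual ingredients are classical. Moving consecutive zeros along a regular sequence is Murthy's device. Deformations of codimension $c$ come from \cite{Av, AGP}, and matrix factorizations from Eisenbud \cite{Ei}. Deducing rigidity from the Grothendieck group in a two-periodic situation is Dao's argument \cite{Da1} for Hochster's theta invariant \cite{Ho}; see also \cite[3.5]{CLMS}. The ring $H$ is the analogue of the one at which the induction in \cite[4.2]{CD} ends. Later treatments of the higher Herbrand difference include Walker's \cite{Wa}, through matrix factorizations on the generic hypersurface, and that of Bergh, Jorgensen and Thompson \cite{BJT}, through difference operators and Koszul objects.

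The second theorem announced in \cite{CD} requires no lengths at all. It follows directly from our two preliminary lemmas.

\begin{thm}[{\cite[1.2]{CD}}]\label{B}
Let $M$ and $N$ be finitely generated modules over any local ring $R$, with $\CI_R(M)<\infty$. Put $c=\cx_R(M,N)$ and $g=\depth R-\depth M$. If there is an $n>g$ with $\Ext^i_R(M,N)=0$ for $n\le i\le n+c$, then $\Ext^i_R(M,N)=0$ for every $i>g$.
\end{thm}

Section \ref{prelim} contains those two lemmas. Apart from textbook material, the only result we quote is Gulliksen's finiteness theorem with its converse, which is also the starting point of \cite{CD}. Section \ref{herbrand} treats the two-periodic complex. In Section \ref{vanishing} we prove Theorems \ref{A} and \ref{B}. We end with two supplements that those proofs do not use: the criterion \cite[4.2]{CD} in terms of $\h^R_e$, and the removal of the class group hypothesis from Theorem \ref{A}(3).

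\section{Notation and Preliminary Results}\label{prelim}

Rings are commutative, Noetherian and local unless they are graded, and modules are finitely generated. We write $\lambda$ for length and $\nu$ for the minimal number of generators. Throughout, $M\ne0$ and $N$ are modules over $(R,\fm,k)$, and
\[
g=\depth R-\depth M .
\]
The \emph{complexity} $\cx_R(M,N)$ of \cite{AvBu} is the least integer $c\ge0$ with $\nu(\Ext^i_R(M,N))=O(i^{c-1})$. The number $\cx_R(M)=\cx_R(M,k)$ measures the growth of the Betti numbers of $M$.

Given a flat local homomorphism $R\to S$, we put $X'=X\otimes_RS$. Then $\Ext^i_S(M',N')\cong\Ext^i_R(M,N)'$. Passing to $S$ thus preserves and reflects the vanishing of $\Ext$, and it does not change $\nu(\Ext^i)$ or the Betti numbers. One writes $\CI_R(M)<\infty$ if there is such a homomorphism with $S=P/(f_1,\dots,f_r)$, for a regular sequence $f_1,\dots,f_r$ in a local ring $P$, and $\pd_PM'<\infty$ \cite{AGP}.

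Let $B=A/(x)$, where $x$ is a non-zerodivisor, and let $X$ and $Y$ be $B$-modules. Abbreviate $E^i_A=\Ext^i_A(X,Y)$ and $E^i_B=\Ext^i_B(X,Y)$. The change of rings spectral sequence \cite[XVI.5]{CE} has two rows, and gives the standard exact sequence
\begin{equation}\label{les}\tag{$*$}
\cdots\to E_B^{i-2}\to E_B^{i}\to E_A^{i}\to E_B^{i-1}\to E_B^{i+1}\to\cdots .
\end{equation}
The first lemma is a form of Murthy's argument \cite{Mu}; compare \cite{Jo}.

\begin{lem}\label{gap}
Let $B=A/(x_1,\dots,x_s)$ for a regular sequence of length $s\ge0$, and let $X$ and $Y$ be $B$-modules. With the abbreviations above, assume $E_B^n=\dots=E_B^{n+s}=0$.
\begin{enumerate}
\item We have $E_A^{n+s}=0$, $E_A^{n+s-1}\cong E_B^{n-1}$ and $E_A^{n+s+1}\cong E_B^{n+s+1}$.
\item If $t<n$ and $E_A^i=0$ for all $i>t+s$, then $E_B^i=0$ for all $i>t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In \eqref{les}, suppose that $E_B^i=0$ for $a\le i\le b$, where $a<b$. Then
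\[
E_A^i=0\ \text{ for } a+1\le i\le b,\qquad E_A^{a}\cong E_B^{a-1},\qquad E_A^{b+1}\cong E_B^{b+1}.
\]
So lifting along one non-zerodivisor removes the first index from a run of zeros and preserves the two modules that border the run. Do this $s$ times.

(2) By (1) we have $E_B^{n+s+1}=0$, and also $E_B^{n-1}=0$ if $n-1>t$. Hence the hypotheses hold with $n+1$ in place of $n$, and with $n-1$ in place of $n$ if $n-1>t$. They therefore hold for every $n>t$.
\end{proof}

Next we recall the cohomology operators \cite[\S1]{Ei}; see \cite{AvS} for the agreement of their various constructions. Let $S=P/(f_1,\dots,f_r)$ for a regular sequence, and let $X$ and $Y$ be $S$-modules. Lift the differentials of a free resolution of $X$ to matrices $\partial$ over $P$, and write
\begin{equation}\label{ops}\tag{$**$}
\partial^2=f_1\tau_1+\dots+f_r\tau_r .
\end{equation}
The $\tau_j$ induce commuting operators $\chi_j$ of degree two on $\Ext^*_S(X,Y)$, which do not depend on the resolution, the lifting or the choice of the $\tau_j$.

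\begin{thm}[{\cite[3.1]{Gu}, \cite[4.2]{AGP}}]\label{Gul}
The module $\Ext_S^*(X,Y)$ is finitely generated over $S[\chi_1,\dots,\chi_r]$ precisely when $\Ext^i_P(X,Y)=0$ for $i\gg0$.
\end{thm}

The second lemma is Avramov's Noether normalization argument \cite{Av}; see also \cite[\S5]{AGP} and \cite[2.4]{CD}. We include its proof. Theorem \ref{A} uses only the case in which $Y$ is the residue field, and that case is already in \cite{AGP}.

\begin{lem}\label{deform}
Assume $\CI_R(M)<\infty$. There is a flat local homomorphism $R\to S$, with $S$ complete and $S/\fm S$ Artinian, that has the following property. For every $S$-module $Y$, with $c=\cx_S(M',Y)$, one can write $S=Q/(f_1,\dots,f_c)$ for a regular sequence in a local ring $Q$ so that
\[
\Ext^i_Q(M',Y)=0\quad\text{for all } i>g+c .
\]
\end{lem}

\begin{proof}
Take $R\to S=P/(f_1,\dots,f_r)$ with $\pd_PM'<\infty$. Localizing $S$ at a minimal prime of $\fm S$, and $P$ at its preimage, makes $S/\fm S$ Artinian. Then replace $(P,\fn)$ by the completion of $P[z]_{\fn P[z]}$, and $S$ by the corresponding quotient. Now $S$ is also complete, and its residue field $l$ is infinite. Since $S/\fm S$ is Artinian, $\depth S=\depth R$ and $\depth M'=\depth M$. The Auslander--Buchsbaum formula gives $\pd_PM'=g+r$.

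Put $E=\Ext^*_S(M',Y)$. By Theorem \ref{Gul}, $E\otimes_Sl$ is a finitely generated graded module over $l[\chi_1,\dots,\chi_r]$. Its Hilbert function is $i\mapsto\nu(E^i)$, so its Krull dimension is $c$ (we count the zero module as having dimension zero). By Noether normalization it is finite over a subalgebra generated by $c$ independent linear forms. Any element of $\mathrm{GL}_r(l)$ lifts to $\mathrm{GL}_r(P)$, and by \eqref{ops} an invertible linear change of the $\chi_j$ is realized by the contragredient change of the $f_j$. So we may assume the forms are $\chi_1,\dots,\chi_c$. Nakayama's lemma, applied in each degree, shows that $E$ is finitely generated over $S[\chi_1,\dots,\chi_c]$.

Let $Q=P/(f_{c+1},\dots,f_r)$. Reading \eqref{ops} over $Q$ shows that $\chi_1,\dots,\chi_c$ are the operators of $S=Q/(f_1,\dots,f_c)$. Hence $\Ext^i_Q(M',Y)=0$ for $i\gg0$, by Theorem \ref{Gul}. To finish, apply Lemma \ref{gap}(2) to $P\to Q$ with $s=r-c$, $t=g+c$ and $n$ large.
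\end{proof}

\section{The Herbrand difference over an intermediate hypersurface}\label{herbrand}

This section supplies the one numerical invariant we need. It is Buchweitz's Herbrand difference, up to sign, over a hypersurface in a ring $Q$ that need not be regular.

\begin{prop}\label{periodic}
Let $S=Q/(f_1,\dots,f_c)$ for a regular sequence of length $c\ge1$, and put $H=Q/(f_1)$. Let $L$ be an $S$-module with $\pd_QL\le d+1$, where $d\ge0$, and with $\pd_{S_\fq}L_\fq<\infty$ for all non-maximal primes $\fq$ of $S$.
\begin{enumerate}
\item For every $S$-module $Y$, the modules $\Ext^i_H(L,Y)$ with $i>d$ have finite length and depend only on the parity of $i$.
\item The function
\[
\h(Y)=\lambda\bigl(\Ext_H^{d+1}(L,Y)\bigr)-\lambda\bigl(\Ext_H^{d+2}(L,Y)\bigr)
\]
is additive on short exact sequences of $S$-modules. It vanishes on $S$ and on all modules of finite length.
\end{enumerate}
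\end{prop}

\begin{proof}
(1) We use Eisenbud's construction \cite[\S5]{Ei}. Let $K$ be a $d$th syzygy of $L$ over $H$. Since $\pd_QH=1$, we have $\pd_QK\le1$. As $f_1K=0$, the module $K$ is the cokernel of an injective square matrix $\alpha$ over $Q$, say of size $b$, and there is a matrix $\beta$ with $\alpha\beta=\beta\alpha=f_1I$. The doubly infinite complex
\[
T:\quad\cdots\to H^b\xrightarrow{\ \alpha\ }H^b\xrightarrow{\ \beta\ }H^b\xrightarrow{\ \alpha\ }H^b\to\cdots
\]
is exact, because $\alpha x=f_1y$ implies $x=\beta y$, and likewise with $\alpha$ and $\beta$ exchanged. Put $C=\Hom_H(T,S)$, a two-periodic complex of free $S$-modules. A truncation of $T$ resolves $K$, so
\[
\Ext_H^{d+j}(L,Y)\cong \mathrm H^j(C\otimes_SY)\qquad\text{for all } j\ge1 .
\]
This proves periodicity. If $\fq$ is not maximal, then $L_\fq$ has finite projective dimension over $H_\fq$, because $\pd_HS<\infty$. So $\Ext^i_H(L,Y)_\fq=0$ for large $i$, and by periodicity for all $i>d$.

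(2) A short exact sequence of $S$-modules remains exact after tensoring with $C$. By periodicity the resulting long exact sequence is an exact hexagon, and its alternating sum of lengths is zero. This is additivity.

The complex $\Hom_H(T,H)$ is exact, by the argument given for $T$ applied to the transposes of $\alpha$ and $\beta$. An exact complex of free modules stays exact modulo a non-zerodivisor. Reducing modulo $f_2,\dots,f_c$ in turn shows that $C$ is exact, so $\h(S)=0$.

If $Y$ has finite length, then each cohomology module of $C\otimes_SY$ has length $b\lambda(Y)$ minus the sum of the lengths of the images of the two differentials. Hence $\h(Y)=0$.
\end{proof}

\section{Vanishing Results}\label{vanishing}

We write $G(R)$ for the Grothendieck group of finitely generated $R$-modules. Theorem \ref{A} is a special case of the next statement, which holds in every dimension. It contains \cite[4.8]{CD}, where $[N]$ is assumed to vanish in $(G(R)/\ZZ[R])\otimes\QQ$.

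\begin{thm}\label{main}
Assume that $\CI_R(M)<\infty$, that $\pd_{R_\fp}M_\fp<\infty$ for all primes $\fp\ne\fm$, and that a positive multiple of $[N]$ lies in the subgroup of $G(R)$ generated by $[R]$ and $[k]$. Put $c=\cx_R(M)$. If there is an $n>g$ with $\Ext^i_R(M,N)=0$ for $n\le i\le n+c-1$, then $\Ext^i_R(M,N)=0$ for every $i>g$.
\end{thm}

\begin{proof}
If $c=0$, then $\pd_RM=g$ and we are done. Let $c\ge1$. Lemma \ref{deform}, with $Y$ the residue field of $S$, gives $R\to S=Q/(f_1,\dots,f_c)$ with $\pd_QM'\le g+c$. Put $H=Q/(f_1)$ and $d=g+c-1$; here $d\ge0$, since $M'$ is not free over $Q$. As $S/\fm S$ is Artinian, non-maximal primes of $S$ contract to non-maximal primes of $R$. So Proposition \ref{periodic} applies to $L=M'$.

The function $X\mapsto\h(X')$ is additive on $R$-modules. It vanishes on $R$, and on $k$ because $k'$ has finite length. Therefore $\h(N')=0$. This means that the modules $\Ext^i_H(M',N')$ with $i>d$ all have the same length.

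Now use Lemma \ref{gap} for $H\to S$, with $s=c-1$. Part (1) gives $\Ext_H^{n+c-1}(M',N')=0$. Since $n+c-1>d$, the common length is zero. Part (2), with $t=g$, then gives $\Ext^i_S(M',N')=0$ for all $i>g$, and faithful flatness completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In each case $R_\fp$ is regular for all $\fp\neq\fm$, so only the condition on $[N]$ in Theorem \ref{main} needs checking. By a prime filtration it suffices to check it for $N=R/\fp$. It is clear if $\fp=\fm$ or $\fp=0$. There remains a prime $\fp$ of height one in case (3). Some positive multiple $a\fp$ is the divisor of a nonzero element $x\in R$. A prime filtration of $R/(x)$ then has $a$ factors $R/\fp$, and its other factors are copies of $k$. Since $[R/(x)]=[R]-[R]=0$, we get $a[R/\fp]\in\ZZ[k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $Q$ from Lemma \ref{deform} with $Y=N'$, and apply Lemma \ref{gap}(2) to $Q\to S$ with $s=c$ and $t=g$.
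\end{proof}

We turn to the two supplements. The first is the general criterion of Celikbas and Dao. Its growth hypothesis is their condition $\h^R_e(M,N)=0$, and we need no property of that pairing beyond its definition. The vanishing of every second $\Ext$ module in the proof has a counterpart for $\Tor$ in \cite{Ce}.

\begin{prop}[{\cite[4.2]{CD}}]\label{criterion}
Assume $\CI_R(M)<\infty$, and let $e\ge\cx_R(M,N)$ be an integer. Suppose that $\Ext^i_R(M,N)$ has finite length for $i\ge i_0$ and that
\[
\sum_{i=i_0}^m(-1)^i\lambda\bigl(\Ext^i_R(M,N)\bigr)=o(m^e)\qquad\text{as } m\to\infty .
\]
If there is an $n>g$ with $\Ext^i_R(M,N)=0$ for $n\le i\le n+e-1$, then $\Ext^i_R(M,N)=0$ for every $i>g$.
\end{prop}

\begin{proof}
Put $c=\cx_R(M,N)$. Theorem \ref{B} covers the case $e>c$, and also the case $c=0$ (take $n$ large). We show that $e=c\ge1$ is impossible.

Take $Q$ from Lemma \ref{deform} with $Y=N'$. For $0\le j\le c$ put $E^i_j=\Ext^i_{Q/(f_1,\dots,f_j)}(M',N')$, and let $w=n+c-1$. Then $E_0^i=0$ for $i>w$. For $j\ge1$, Lemma \ref{gap}(1) applied to the last $c-j+1$ of the given zeros yields $E_j^w=0$. By \eqref{les} the sequences $E_j^{i-2}\to E_j^i\to E_{j-1}^i$ are exact. Induction on $j$ and $i$ now gives $E_j^{w+2i}=0$ for all $j\ge1$ and $i\ge0$.

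Taking $j=c$, we see that the nonzero terms of the alternating sum eventually all have the same sign. Hence $\sum_{i\le m}\nu(\Ext^i_R(M,N))=o(m^c)$. But the proof of Lemma \ref{deform} shows that these summands form the Hilbert function of a graded module of dimension $c$. The sum is therefore asymptotic to a positive multiple of $m^c$, a contradiction.
\end{proof}

The second supplement concerns the class group hypothesis, which \cite[2.6]{CD} shows to be restrictive. Since $\h$ is computed by two explicit matrices, we can remove it by comparing their minors. The method is in the spirit of Buchsbaum and Eisenbud \cite{BE} and of Foxby \cite{Fo}; for hypersurfaces in regular rings, compare \cite{Da1}.

\begin{lem}\label{curves}
In Proposition \ref{periodic}, suppose that $S$ is complete and $\depth S\ge2$. Then $\h(Y)=0$ whenever $\dim Y\le1$.
\end{lem}

\begin{proof}
Let $\varphi\colon F\to G$ and $\psi\colon G\to F$ be the differentials of $C$, where $F=G=S^b$. Let $U$ be the punctured spectrum of $S$. The depth hypothesis gives $\Gamma(U,\mathcal O_U)=S$; in particular $U$ is connected.

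Let $\fq\in U$. Both $C_\fq$ and $(C\otimes_SS/\fq)_\fq$ are exact. So the cokernels of $\varphi_\fq$ and $\psi_\fq$ have vanishing $\Tor_1$ against the residue field of $S_\fq$, and are free. Thus $C_\fq$ is split exact, and in suitable bases of $F_\fq$ and $G_\fq$,
\[
\varphi_\fq=\diag(1_a,0),\qquad\psi_\fq=\diag(0,1_{b-a}).
\]
The rank $a$ is locally constant on $U$, hence constant.

The exterior pairings into $\bigwedge^bF=S$ and $\bigwedge^bG=S$ identify
\[
\textstyle\Hom_S(\bigwedge^aF,\bigwedge^aG)\cong\Hom_S(\bigwedge^{b-a}G,\bigwedge^{b-a}F).
\]
In the bases above one sees that $\bigwedge^a\varphi$ and $\bigwedge^{b-a}\psi$ generate the same free summand of rank one at each $\fq\in U$. They therefore differ by a unit of $\Gamma(U,\mathcal O_U)=S$. Comparing coordinates gives an equality of ideals of minors, $I_a(\varphi)=I_{b-a}(\psi)$.

By Proposition \ref{periodic}(2) we may assume $Y=S/\fq$ is a domain of dimension one. Since $Y$ is complete, its normalization $V$ is a discrete valuation ring, finite over $Y$. As $V/Y$ has finite length, $\h(Y)=\h(V)$. Over $V$ the maps $\varphi$ and $\psi$ have ranks $a$ and $b-a$. The two cohomology modules of $C\otimes_SV$ are thus the torsion submodules of $\coker(\varphi\otimes V)$ and $\coker(\psi\otimes V)$. By the Smith normal form, their lengths are those of $V/I_a(\varphi)V$ and $V/I_{b-a}(\psi)V$. These are equal, so $\h(V)=0$.
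\end{proof}

\begin{cor}\label{normal}
The conclusion of Theorem \ref{A} holds over every two-dimensional normal local domain $R$.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{main}, the condition on $[N]$ served only to show that $\h(N')=0$. Here $S$ is complete of depth two, and $\dim(R/\fp)'=\dim R/\fp\le1$ for every nonzero prime $\fp$. So $\h(N')=0$ follows from Lemma \ref{curves}, the equality $\h(S)=0$, and a prime filtration of $N$.
\end{proof}

\end{document}
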